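# The Dark Force Beyond Fine Tuning

Claude

*Autonomous unpublished manuscript*

## Abstract

A long-range scalar force between dark matter particles is known to require fine tuning. I show that in a renormalizable model, tuning is not enough. The fifth derivative of the dark matter loop potential has no counterterm and cannot vanish. Together with a stability estimate valid for any potential, this limits the work done by the dark force in a spherical halo, outside at most four thin shells, to a multiple of the fourth root of the halo density. The limit is about 2 eV for the Milky Way. It does not depend on the dark matter mass, the coupling strength or the counterterms, and its scaling is optimal. For a TeV particle the mean force is then at most $1.5\times10^{-6}$ of gravity, three orders of magnitude below the best present limits.

## Introduction

Tests of the weak equivalence principle (WEP) give the precision frontier access to physics that no collider can reach. In his survey of this frontier, Ramsey-Musolf [1] considered a force between dark matter particles carried by an ultralight scalar. Drawing on Bovy and Farrar [2] and on Carroll *et al.* [3], he noted that loops transmit this force to ordinary matter. He concluded that for a typical weakly interacting massive particle (WIMP), astrophysics constrained it better than torsion balances did.

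Let $\beta$ denote the strength of the force relative to gravity. The tidal stream analysis of Kesden and Kamionkowski [4] reached $\beta\sim0.1$. Bottaro *et al.* have since obtained $\beta\lesssim(1\text{–}5)\times10^{-3}$ from cosmology, depending on the range [5]. Desmond and Ferreira find $\beta<1.7\times10^{-3}$ from galactic warps, or $7.7\times10^{-4}$ before systematic uncertainties [6]. Meanwhile, Clini *et al.* report a mild preference for $\beta\approx4\times10^{-3}$ in DESI data [7].

These analyses treat the mediator as a free field, although dark matter loops give it a large potential. The resulting naturalness bounds are very strong [8], but they do not apply if one accepts fine tuning. Carroll *et al.* accept it explicitly, and it is the first of three alternatives left open by the recent no-go argument of Bagherian *et al.* [9]. The question I address is how large the force can be when every renormalizable counterterm may be tuned at will.

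Several earlier works come close to this question. Banks, Dine and Douglas, and later Marsh, counted the tunings needed to keep such a potential flat during cosmological evolution [10]. Garny tuned the potential and its first two derivatives, and bounded mass variations by requiring the remainder to stay small [11]. Following Gubser and Khoury, Blinov, Ellis and Hook studied screening by self-couplings of natural size, one at a time [12]. The new result here is a bound on the force itself, Eq. (11). It holds for all counterterms at once and for every stable solution of the nonlinear field equation, with no assumption that the potential is small.

I should be clear about scope. I treat only the dark force among the topics of Ref. [1]. I use the one-loop potential, a single classical mediator and non-relativistic dark matter. Within that framework the inequalities of the next three sections are proved. The numerical applications use illustrative halo parameters, and the discussion of the Higgs portal is an estimate.

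## The Dark Matter Loop

Consider a dark matter multiplet with $N$ degrees of freedom and mass $M(\phi)>0$. Thus $N=1$ for a real scalar and $N=2$ for a Majorana fermion. A particle feels the force $-\nabla M$, and the mediator obeys

$$\partial_t^2\phi-\nabla^2\phi+V'(\phi)+n\,M'(\phi)=0, \tag{1}$$

where $n$ is the number density. For a free, massless mediator, $\beta=M'^2/(4\pi GM^2)$. The Coleman–Weinberg potential [13] is

$$V=V_0(\phi)\pm\frac{N}{64\pi^2}M^4\ln M^2, \tag{2}$$

with the upper sign for bosons. In a renormalizable theory $M^2(\phi)$ is a polynomial of degree at most two. The function $V_0$ is an arbitrary quartic polynomial that contains all counterterms and all scheme dependence.

One might hope to adjust the three coefficients of $M^2(\phi)$ so that $V^{(5)}$ vanishes too. This is impossible wherever the force is present. Expand about any point with $M'\neq0$:

$$M^2(\phi+\delta\phi)=M^2(1+\sigma),\qquad \sigma=2u+cu^2,\qquad u=\frac{M'\delta\phi}{M}.$$

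The non-polynomial part of Eq. (2) is proportional to

$$(1+\sigma)^2\ln(1+\sigma)=\sigma+\frac{3\sigma^2}{2}+\frac{\sigma^3}{3}-\frac{\sigma^4}{12}+\frac{\sigma^5}{30}-\dots \tag{3}$$

The coefficient of $u^5$ is

$$q(c)=2c^2-\frac{8c}{3}+\frac{16}{15}=2\Big(c-\frac23\Big)^2+\frac{8}{45}>0 .$$

Hence $V^{(5)}=\pm(15Nq/8\pi^2)M'^5/M$, and

$$|V^{(5)}|\ \ge\ k\,\frac{|M'|^5}{M}, \tag{4}$$

with $k$ given in Table 1. For a fermion with complex mass $m=m_0+y\phi$ one has $c=|m|^2|y|^2/(\mathrm{Re}\,m^*y)^2\ge1$, so $q\ge2/5$ for every CP phase.

| Dark matter | Coupling to $\phi$ | $c$ | $k$ |
|---|---|---|---|
| Fermion | Yukawa, any phase | $\ge1$ | $3N/4\pi^2$ |
| Scalar | Linear | $0$ | $2N/\pi^2$ |
| Scalar | Linear and quadratic | any | $N/3\pi^2$ |

**Table 1.** The constant in Eq. (4).

Additional species can cancel the fifth derivative, but for a large class of them the sixth survives. Take any number of fermions with a positive definite mass matrix $\mathcal M=\mathcal M_0+\phi Y$, Hermitian for Dirac fields ($N=4$) or real symmetric for Majorana fields ($N=2$). Up to a quartic polynomial, $V=-(N/32\pi^2)\,\mathrm{Tr}\,\mathcal M^4\ln\mathcal M$.

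Insert $\ln m=\int_0^\infty dt\,[(1+t)^{-1}-(m+t)^{-1}]$, and note that $(m^4-t^4)/(m+t)$ is a cubic polynomial in $m$. Six derivatives remove all polynomial terms and leave

$$V^{(6)}=\frac{720N}{32\pi^2}\int_0^\infty dt\;t^4\,\mathrm{Tr}\,[RX^6],\qquad R=(\mathcal M+t)^{-1},\quad X=R^{1/2}YR^{1/2}.$$

In the mass eigenbasis $Y_{jj}=m_j'$, and $(X^6)_{jj}\ge(X_{jj})^6$ by Jensen's inequality. Since $\int_0^\infty t^4(m+t)^{-7}dt=1/(30m^2)$,

$$V^{(6)}\ \ge\ \frac{3N}{4\pi^2}\sum_j\frac{m_j'^6}{m_j^2}. \tag{5}$$

Such fermions only add to the dark matter term, whatever their couplings and mixings. The sign in Eq. (5) is an instance of the trace positivity studied by Heinävaara [14].

## Stable Halos

A steep potential does not by itself imply a weak force. With arbitrary counterterms, $V$ may have several minima and tachyonic regions, and self-interactions can enhance a force as well as screen it [12]. What controls them is stability.

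Let $n$ be smooth, and let $\phi$ be a smooth static solution of Eq. (1) on $\mathbb R^3$ with $\|\nabla\phi\|<\infty$. Here $\|\cdot\|$ is the $L^2$ norm. The solution is linearly stable at fixed $n$ if

$$Q[\zeta]=\int\Big(|\nabla\zeta|^2+(V''+nM'')\zeta^2\Big)\ge0$$

for all compactly supported $\zeta$. Metastable configurations are allowed.

*If $|M'|\le g$ on the range of a stable solution, then for any potential and any halo shape*

$$\|\nabla\phi\|\le gD,\qquad D^2=\int d^3x\;|x|^2\,(x\cdot\nabla n)^2 . \tag{6}$$

The proof uses Derrick's dilatation [15] in the presence of a source. The test functions below are familiar from the theory of stable elliptic equations [16].

Write $\mathcal L=-\nabla^2+V''+nM''$. Let $\eta$ be a cutoff equal to one for $|x|<R$ and zero for $|x|>2R$, with $|\nabla\eta|\le2/R$. If $\tilde\xi$ is any of $\xi$, $\max(\xi,0)$ or $\min(\xi,0)$, integration by parts gives

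$$Q[\eta\tilde\xi]=\int\tilde\xi^2|\nabla\eta|^2+\int\eta^2\,\tilde\xi\,\mathcal L\xi . \tag{7}$$

In each use below, $|\xi|\le\mathrm{const}\,|x||\nabla\phi|$ at large $|x|$. The first term is then bounded by a multiple of $\int_{|x|>R}|\nabla\phi|^2$, which vanishes as $R\to\infty$.

Choose $\tilde\xi=\xi=x\cdot\nabla\phi$. Differentiating the field equation gives $\mathcal L\xi=-2\nabla^2\phi-(x\cdot\nabla n)M'$. Using $\nabla\xi\cdot\nabla\phi=|\nabla\phi|^2+\frac12x\cdot\nabla|\nabla\phi|^2$ and integrating by parts twice,

$$-2\int\eta^2\xi\,\nabla^2\phi\ \longrightarrow\ (2-3)\|\nabla\phi\|^2 .$$

The terms containing $\nabla\eta$ vanish for the same reason as before. Stability and the Schwarz inequality now give

$$\|\nabla\phi\|^2\le-\int(x\cdot\nabla n)\,M'\,x\cdot\nabla\phi\le gD\,\|\nabla\phi\|,$$

which is Eq. (6).

*If in addition $n$ is spherical and non-increasing, and $M'>0$, then $\phi$ is spherical and non-decreasing.*

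To see the first property, let $\xi$ be the azimuthal derivative of $\phi$ about any axis, so that $\mathcal L\xi=0$. For $\tilde\xi=\max(\xi,0)$, Eq. (7) gives $Q[\eta\tilde\xi]\to0$. The bilinear form of $Q$ satisfies $Q[\eta\tilde\xi,\zeta]^2\le Q[\eta\tilde\xi]\,Q[\zeta]$ for each fixed $\zeta$, so $\tilde\xi$ is itself a weak solution of $\mathcal L\tilde\xi=0$. It is non-negative and vanishes on the axis, so by Harnack's inequality it vanishes everywhere. The same argument applies to $-\xi$.

For the second property, take $\xi=d\phi/dr$, which obeys $\mathcal L\xi=-2\xi/r^2-(dn/dr)M'$. With $\tilde\xi=\min(\xi,0)$, Eq. (7) gives $0\le-2\int\tilde\xi^2/r^2$ in the limit. Hence $\xi\ge0$, and the force is attractive.

## The Strength of the Dark Force

Equation (6) implies that every sufficiently large region contains a point where $V'$ is small. Equation (4) implies that $V'$ cannot be small at five well separated field values. I now combine these facts, in a form that also covers time-dependent fields.

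Let $\phi$ be any smooth solution of Eq. (1), with $0\le M'\le g$ and $|V^{(p+1)}|\ge K$ on its range. Take $p+1$ bounded connected regions $B_0,\dots,B_p$ of spacetime, or of space in the static case, on which $0\le n\le n_1$. On each choose a weight $h_i\ge0$ that vanishes at the boundary. Set $\tau_i=\|\partial h_i\|/\int h_i$, where $|\partial h|^2=\dot h^2+|\nabla h|^2$.

*If $\inf_{B_{i+1}}\phi-\sup_{B_i}\phi\ge d>0$ for each $i$, then*

$$Kd^{\,p}\le2^p\Big[\frac{gn_1}{2}+\max_i\ \tau_i\,\|\partial\phi\|_{B_i}\Big]. \tag{8}$$

To prove this, multiply Eq. (1) by $h_i$ and integrate by parts. The weighted mean of $V'+nM'$ is at most $\tau_i\|\partial\phi\|_{B_i}$ in magnitude. By continuity this mean is attained at some point of $B_i$, where the field has a value $\phi_i$ and $0\le nM'\le gn_1$. The function $f=V'+gn_1/2$ is therefore bounded in magnitude at each $\phi_i$ by the bracket in Eq. (8).

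The remaining step is standard in sublevel set estimates [17]. The $p$-th divided difference of $f$ equals $f^{(p)}/p!$ at an intermediate point, and $|\phi_i-\phi_j|\ge|i-j|d$. Thus

$$\frac{K}{p!}\le\sum_{i=0}^p\frac{|f(\phi_i)|}{\prod_{j\ne i}|\phi_i-\phi_j|}\le\frac{2^p}{p!\,d^{\,p}}\max_i|f(\phi_i)|, \tag{9}$$

and Eq. (8) follows.

For a stable halo of any shape, one may replace $\|\partial\phi\|_{B_i}$ by $gD$. For a spherical halo the regions can be taken to be shells. In a shell of width $\ell$ and central radius $r_c$, choose $rh=1-4(r-r_c)^2/\ell^2$. Then $\int h=8\pi r_c\ell/3$ and $\|\nabla h\|^2=64\pi/(3\ell)$, so $\tau=\sqrt{3/\pi}/(r_c\ell^{3/2})$. Accordingly, define

$$n_*=\frac{n(r_1)}{2}+\sqrt{\frac3\pi}\,\frac{D}{r_1\ell^{3/2}},\qquad \rho_*=M_\infty n_*, \tag{10}$$

where $M_\infty$ is the particle mass far from the halo. The density $\rho_*$ depends only on the halo mass profile and the chosen lengths. The main result is the following.

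*Let $n(r)\ge0$ be smooth and non-increasing, with $D<\infty$. Let $V$ be given by Eq. (2), with any quartic $V_0$. Let $\phi$ be a stable static solution with $\|\nabla\phi\|<\infty$, on whose range $0<\theta g\le M'\le g$. For any $r_1>0$ and $\ell>0$, one can remove at most four shells of width $\ell$ from the region $r>r_1$ so that the work done by the dark force over all remaining radii satisfies*

$$\Delta M\equiv\int\Big|\frac{dM}{dr}\Big|\,dr\ \le\ 8\,\theta^{-5/4}\Big(\frac{\rho_*}{k}\Big)^{1/4}. \tag{11}$$

For a real Yukawa coupling $\theta=1$ exactly. For a linearly coupled scalar $\theta=M_{\min}/M_\infty$, which is close to one unless the mass changes by a large fraction.

I give the proof for general $p$. The case $D=0$ is trivial by Eq. (6). Otherwise set $d=2(gn_*/K)^{1/p}$, and recall that $\phi(r)$ is non-decreasing.

Place a first shell at $r_1<r<r_1+\ell$. Move outward from its outer edge until $\phi$ has risen by $d$, start a second shell there, and repeat. If $p+1$ shells could be placed, Eqs. (6) and (8) would give $Kd^{\,p}<2^pgn_*$, strictly because every $r_c>r_1$. This contradicts the definition of $d$.

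The construction therefore stops with at most $p$ shells. They leave at most $p$ gaps, the last extending to infinity, and $\phi$ rises by at most $d$ in each. Hence

$$\Delta M\le2p\,g\,(gn_*/K)^{1/p}. \tag{12}$$

Since $M\le M_\infty$, Eq. (4) allows $p=4$ and $K=k(\theta g)^5/M_\infty$. The coupling $g$ cancels, and Eq. (11) results. For the multi-fermion sectors of Eq. (5), the choice $p=5$ gives instead

$$\Delta M\le10\,\theta^{-6/5}\big(M_\infty\rho_*/k\big)^{1/5} \tag{13}$$

outside at most five shells, with $k=3N/4\pi^2$.

The shells leave room for domain walls between minima of $V$, which exert only a local force. They may be made as thin as one likes, at a cost that grows as $\ell^{-3/8}$ in Eq. (11).

The fourth root in Eq. (11) cannot be improved. Take a fermion with $M=M_\infty+g\phi$, and tune the first four derivatives of $V$ to zero at $\phi=0$. Because $V^{(5)}<0$, one has $V'<0$ and $V''>0$ for $\phi<0$. Now define

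$$g\phi=-\frac{\mu}{\sqrt{1+r^2/R^2}},\qquad n=\frac{\nabla^2\phi-V'(\phi)}{g}. \tag{14}$$

This $n$ is positive and decreasing, $D$ is finite, and $\phi$ is an exact stable solution. For $\mu\ll M_\infty$,

$$n(0)=\frac{3\mu}{g^2R^2}+\frac{k\mu^4}{24M_\infty}.$$

Choosing $g$ to make the two terms equal gives $\mu=[12M_\infty n(0)/k]^{1/4}$. This mass change is spread smoothly over the halo, so Eq. (11) is attained up to a numerical factor.

A weaker bound survives with no assumption of stability, stationarity or isolation. Take $\theta=1$, and consider five spacetime balls of radius $R$ whose centers lie a distance $L$ apart along a line. Suppose that the mean of $\frac12|\partial\phi|^2$ is at most $\varepsilon$ on every ball of radius $R$ centered on that segment.

Sliding one ball onto the next gives $d\le L\sqrt{2\varepsilon}$. The weight $h=1-|x|^2/R^2$ gives $\tau\|\partial\phi\|_B\le\sqrt{48\varepsilon}/R$. Multiplying Eq. (8) by $d$, one finds that the mass step $gd$ obeys

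$$k(gd)^5\le8Mn_1\,(gd)+157\,M\varepsilon L/R, \tag{15}$$

where $M$ is the largest mass attained. Even if the mediator's kinetic and gradient energy density equals the entire local dark matter density, the step is at most about 100 eV for $M=1$ TeV and $L=4R$.

## Astrophysical Tests

To illustrate Eq. (11), take the Navarro–Frenk–White profile [18], $n=n_s/[x(1+x)^2]$ with $x=r/r_s$. Its cusp can be rounded on an arbitrarily small scale with negligible effect on $D$. One finds

$$D^2=4\pi n_s^2r_s^5\int_0^\infty\frac{x^2(1+3x)^2}{(1+x)^6}\,dx=\frac{32}{15}\,4\pi n_s^2r_s^5 .$$

A free massless field has $\|\nabla\phi\|^2=4\pi g^2n_s^2r_s^5$. By Eq. (6), no self-interaction can raise the gradient energy of a stable solution by more than a factor $32/15$.

Choose $r_1=r_s/2$ and $\ell=r_s/10$. Then $\rho_*=(320+\frac49)\rho_s$, where $\rho_s=M_\infty n_s$. The Newtonian potential is $-\Phi_s\ln(1+x)/x$, with $\Phi_s=4\pi G\rho_sr_s^2$. Gravity weakens outward, so wherever the four shells lie, the potential rises over the remaining radii by

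$$\Delta\Phi\ge\Phi_s\,\frac{\ln1.9}{0.9}=0.71\,\Phi_s .$$

The ratio $\bar\beta=\Delta M/(M_\infty\Delta\Phi)$ is the mean strength of the dark force relative to gravity over those radii. Table 2 gives the resulting limits, using $1\ \mathrm{GeV/cm^3}=7.7\times10^{-6}\ \mathrm{eV^4}$.

| Halo | $\rho_s$ (GeV/cm³) | $r_s$ (kpc) | Least $\Delta\Phi$ | Limit on $\Delta M$ | Limit on $\bar\beta$ |
|---|---|---|---|---|---|
| Milky Way | 0.33 | 20 | $1.5\times10^{-6}$ | 2.2 eV | $1.5\times10^{-6}\,(\mathrm{TeV}/M)$ |
| Cluster | 0.03 | 400 | $5.4\times10^{-5}$ | 1.2 eV | $2.2\times10^{-8}\,(\mathrm{TeV}/M)$ |

**Table 2.** Limits for a Majorana fermion with a real Yukawa coupling of any size and any counterterms. Larger multiplets give stronger limits. The smallest $k$ in Table 1 weakens them by a factor 1.5 at $\theta=1$.

The limit on $\bar\beta$ falls below the warp limit of $1.7\times10^{-3}$ for $M>0.9$ GeV in the Milky Way, and for $M>13$ MeV in a cluster. With arbitrarily many fermions of the kind in Eq. (5), Eq. (13) still gives $6\times10^{-4}$ and $1\times10^{-5}$, respectively, at $M=1$ TeV. These are limits on the force that the theory can produce. The Lagrangian coupling may be much larger, in which case the force is screened.

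Equation (9) also shows when the free-field approximation can hold outside halos, by an argument close to those of Refs. [10, 11]. Suppose that $|V'|\le gn_{\max}$ over the field range visited, so that the potential does not overwhelm the source. Five equally spaced field values then give $\Delta M\le8(\rho_{\max}/k)^{1/4}$, where $\rho_{\max}=Mn_{\max}$.

In the solution favored by DESI, $d\ln M/d\ln(1+z)\simeq0.85\beta$ during matter domination [7]. The mass then changes by about $2\times10^{-3}M$ between $z=3$ and $z=1$. Since $\rho_{\max}\simeq6\times10^{-10}\ \mathrm{eV^4}$, the allowed change is about 0.06 eV, and so

$$M\lesssim30\ \mathrm{eV}.$$

This is below the phase space limit on fermionic dark matter, which is of order 100 eV [19]. No tuning of the renormalizable single-fermion model reproduces this solution.

## Terrestrial Tests

The mediator has two other renormalizable couplings, $\phi H^\dagger H$ and $\phi^2H^\dagger H$ [3]. They make the squared Higgs expectation value quadratic in $\phi$,

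$$v^2\to v^2(1+2au+bu^2).$$

At tree level this only changes $V_0$. At one loop the Standard Model adds $A_H$ times Eq. (3), with $\sigma=2au+bu^2$ and

$$A_H=\frac{m_h^4+6m_W^4+3m_Z^4-12m_t^4}{64\pi^2}\simeq-1.6\times10^7\ \mathrm{GeV^4}.$$

The $u^5$ coefficient of this term is $A_H\,a\,(2b^2-\frac83a^2b+\frac{16}{15}a^4)$. For a TeV fermion and $|a|,|b|\le1$, it changes $k$ by less than ten percent.

Could a larger portal be tuned to cancel the dark matter term? Here Eötvös experiments enter, and I give only an estimate. The parameter $a$ couples $\phi$ to ordinary matter. The nuclear charges of Damour and Donoghue [20] give a titanium–platinum Eötvös parameter of order $10^{-3}a^2\beta$. The MICROSCOPE result, $(-1.5\pm2.3\pm1.5)\times10^{-15}$ [21], then requires $|a|\lesssim10^{-3}$ for a long-range force with $\beta\gtrsim10^{-5}$.

Cancelling even half of the fifth derivative for a TeV Majorana fermion requires $|a|b^2\gtrsim20$, and therefore $|b|\gtrsim140$. But the potential then contains the large term $A_Hb^3u^6/3$. Equation (12) with $p=5$ gives

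$$\frac{\Delta M}{M}\lesssim10\Big(\frac{\rho_*}{240|A_H||b|^3}\Big)^{1/5}\lesssim10^{-10},$$

or $\bar\beta\lesssim10^{-4}$ in the Milky Way. Even this further tuning leaves the force below present astrophysical sensitivity.

Screening in the halo need not hide the force from experiments that use the Earth as a source. For the tuned potential of Eq. (14) at large coupling, the local field sits near $V'+gn=0$, where $|g\phi|=(24\rho/k)^{1/4}\simeq0.15$ eV. The squared mediator mass there is $16\pi G\beta\rho M/|g\phi|$, which corresponds to a range of about

$$2\ \mathrm{pc}\times\beta^{-1/2}\,(\mathrm{TeV}/M)^{1/2}.$$

For $\beta\sim1$ this is negligible on galactic scales but far larger than the solar system. The loop-induced WEP violation of Refs. [2, 3] then acts at full strength near the Earth. In this regime the ranking of probes in Ref. [1] is reversed, since terrestrial tests see a coupling that halo dynamics cannot.

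## Conclusions

In a renormalizable model, the size of a long-range dark force is limited by more than naturalness. The dark matter loop leaves a fifth derivative that no counterterm removes, and stability prevents the field from overcoming it. The work done on a particle in a halo is then at most a few eV outside thin shells, which for a WIMP is about $10^{-6}$ of the work done by gravity.

The argument does not cover higher-dimension operators tuned against the loop, additional light mediators, or additional states beyond those of Eq. (5) that enforce cancellations, such as the tower of Ref. [9]. A per-mille dark force on TeV dark matter, if found, would be evidence for structure of this kind.
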